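# An exact vanishing criterion for the cohomology of punctured products of one-point compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in ZFC exactly when $H^k(X(\vec\kappa)^-,\mathbb Z_2)$ vanishes. Nonvanishing follows from one explicit cocycle and a parity count on a finite box. The criterion shows that Theorem A of Schachner's paper is false as stated for $k\ge2$. It proves every true instance of that theorem, without the cofinality and cardinal arithmetic hypotheses. We also give short proofs of his Theorems B and C as stated.

## 1. Known results and what is new

Let $\kappa_0\le\dots\le\kappa_n$ be infinite cardinals, and let $\alpha(\kappa)=\kappa\cup\{\infty\}$ be the one-point compactification of the discrete set $\kappa$. Put
$$X=X(\vec\kappa)=\prod_{j=0}^n\alpha(\kappa_j),\qquad X^-=X\setminus\{(\infty,\dots,\infty)\}.$$
Cohomology means sheaf cohomology with constant coefficients $\mathbb Z_2$.

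Aoki [A] proved that $H^n(X^-)\ne0$ if $\kappa_i\ge\aleph_i$ for all $i$, and Schachner [S] proved the converse. For intermediate degrees, the first main theorem of [S] is the following assertion.

> **Theorem A of [S].** If $0<k<n$, $\kappa_{n-k}<\operatorname{cf}\kappa_j$ for all $j>n-k$, and $2^{\kappa_0}\ge\kappa_{n-k+1}$, then $H^k(X^-)\neq0$.

Theorems B and C of [S], recalled in §6, give further sufficient conditions for vanishing and nonvanishing. That paper asks whether ZFC decides vanishing in general. We prove the following.

> **Main Theorem.** For $1\le k\le n$,
> $$H^k(X^-)\ne0\quad\Longleftrightarrow\quad \kappa_{n-k+i}\ge\aleph_i\ \text{ for all }1\le i\le k.$$

**Theorem A cannot be proved as printed, because it is false.** The tuple $(\aleph_0,\aleph_0,\aleph_1,\aleph_1)$ satisfies its hypotheses with $k=2$, but has $H^2=0$. Section 5 locates the error. The Main Theorem is the strongest possible correction: §3 proves the conclusion of Theorem A in every case where it holds, and §4 disproves it in all other cases.

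The proof in §3 is also simpler than the argument in [S]. It needs no cardinality computation for function rings, no injection into a power set, and no analysis of cofinal subsets. It does not invoke Aoki's theorem, which it reproves as the case $k=n$.

**Credit.** Diagonally supported functions, and the pattern of nonzero components of our cocycle, come from [S, §3]. Comparing even and odd ordinals is used for top cocycles in [S, §5]. The new step is to restrict a supposed primitive to the diagonal, where a top-degree argument applies. As I recall it, the case $r=0$ of the lemma in §4 goes back to Wiegand [W], and its proof follows Auslander's transfinite argument for projective dimension. No result of these papers is assumed. I could not consult the literature, so I cannot rule out overlap with later work or revisions of [S].

## 2. Conventions

We use three textbook facts (see [G] for the first two).

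1. The constant sheaf has a flasque resolution $\mathcal G^\bullet$, and $\mathcal G^\bullet(W)$ computes $H^\bullet(W)$ for every open $W$.
2. The Čech cohomology of an open cover maps to sheaf cohomology, compatibly with restriction to subspaces. The map is an isomorphism if all finite intersections of members of the cover are acyclic (Leray).
3. A topological disjoint union of profinite spaces is acyclic. Indeed, every open cover has a disjoint open refinement, so taking global sections is exact.

For nonempty $A\subseteq\{0,\dots,n\}$, let
$$D_A=\{x\in X: x_j\ne\infty\text{ for all }j\in A\}.$$
Fixing the coordinates in $A$ partitions $D_A$ into open profinite *fibres*, so $D_A$ is acyclic. Hence the cover $(D_{\{j\}})_{j\le n}$ computes $H^\bullet(X^-)$ by the complex
$$C^q=\prod_{|A|=q+1}C(D_A,\mathbb Z_2),\qquad (df)_A=\sum_{j\in A}f_{A\setminus\{j\}},$$
where $C(-,\mathbb Z_2)$ denotes continuous functions.

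An ordinal is *even* if it has the form $\delta+2l$, with $\delta$ zero or a limit and $l<\omega$. Otherwise it is *odd*. The ordinal $\omega_i$ has $\aleph_i$ elements of each parity.

## 3. Nonvanishing

Put $m=n-k$, and assume $\kappa_{m+i}\ge\aleph_i$ for $1\le i\le k$.

**The cocycle.** Let $T=\{m+1,\dots,n\}$ and
$$S=\{x\in X:\ x_0=\dots=x_m\text{ and every }x_j\text{ is an even ordinal}\}.$$
For $|A|=k+1$, define $f_A$ on $D_A$ by
$$f_A=\begin{cases}\mathbf 1_S&\text{if }T\subseteq A,\\0&\text{otherwise.}\end{cases}$$
If $T\subseteq A$, then $A=\{j\}\cup T$ for some $j\le m$. Each fibre of $D_A$ then contains at most one point of $S$, and that point is isolated. So $f_A$ is continuous. A set of size $k+2$ has either two or no subsets of size $k+1$ containing $T$, so $df=0$.

**Restriction to the diagonal.** Suppose $f=dg$. Let $A=\{m,\dots,n\}$. For $t\in\omega_0\times\dots\times\omega_k$, put
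$$x(t)=(\underbrace{t_0,\dots,t_0}_{m+1},t_1,\dots,t_k),\qquad G_i(t)=g_{A\setminus\{m+i\}}(x(t))\quad(0\le i\le k).$$
The equation $(dg)_A=f_A$ gives
$$G_0(t)+\dots+G_k(t)=\begin{cases}1&\text{if all }t_i\text{ are even},\\0&\text{otherwise.}\end{cases}\tag{$*$}$$
Fix all variables except $t_i$. Along the cofinite filter on $\omega_i$, the point $x(t)$ converges to the point obtained by substituting $\infty$ for $t_i$. This limit lies in $D_{A\setminus\{m+i\}}$. By continuity, $G_i$ is therefore constant as a function of $t_i$ outside a finite exceptional set, which depends on the other variables.

**The parity count.** Choose pairs $P_i\subseteq\omega_i$ in the order $i=k,k-1,\dots,0$, as follows. At stage $i$, let the variables other than $t_i$ range over
$$\omega_0\times\dots\times\omega_{i-1}\times P_{i+1}\times\dots\times P_k.$$
This set is finite if $i=0$ and has size $\aleph_{i-1}$ otherwise. So the union of the corresponding exceptional sets for $G_i$ has size less than $\aleph_i$. Let $P_i$ consist of one even and one odd element of $\omega_i$ outside this union.

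Sum $(*)$ over the box $P_0\times\dots\times P_k$. The values of each $G_i$ cancel in pairs in direction $i$, so the left side sums to $0$. Exactly one point of the box has all coordinates even, so the right side sums to $1$. This contradiction shows that $[f]\ne0$. ∎

## 4. Vanishing

Let $e,r\ge0$ be integers. Say that $W\subseteq X$ has *type $(e,r)$* if it is the union of a family $\mathcal K_0\cup\dots\cup\mathcal K_r$ of clopen subsets of $X$, where $|\mathcal K_0|\le\aleph_e$ and each of $\mathcal K_1,\dots,\mathcal K_r$ consists of pairwise disjoint sets.

**Lemma.** *If $W$ has type $(e,r)$, then $H^q(W)=0$ for all $q>e+r$.*

*Proof.* Induct on $e+r$. A countable union of clopen sets is a disjoint union of clopen sets, so Fact 3 settles the case $e=r=0$.

Now let $q>e+r\ge1$. Enumerate the family without repetition as $(K_\xi)_{\xi<\theta}$. If $r>0$, put the members of $\mathcal K_r$ last. If $r=0$, take $\theta\le\omega_e$. Set
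$$W_\xi=\bigcup_{\eta<\xi}K_\eta,\qquad V_\xi=K_\xi\cap W_\xi=\bigcup_{\eta<\xi}(K_\xi\cap K_\eta).$$
If $r>0$, every term of the last union with $K_\eta\in\mathcal K_r$ is empty, so $V_\xi$ has type $(e,r-1)$. If $r=0$, then $|\xi|\le\aleph_{e-1}$, so $V_\xi$ has type $(e-1,0)$. In both cases $H^{q-1}(V_\xi)=0$ by induction.

Given a cocycle $z\in\mathcal G^q(W)$, we construct sections $b_\xi\in\mathcal G^{q-1}(W_\xi)$ for $\xi\le\theta$, each extending the earlier ones, with $db_\xi=z$ on $W_\xi$. Start with $b_0=0$, and glue at limit stages.

Suppose $b_\xi$ is given. Since $K_\xi$ is acyclic, $z=dc$ on $K_\xi$ for some $c$. On $V_\xi$ the difference $b_\xi-c$ is a cocycle, so it equals $da$ for some $a\in\mathcal G^{q-2}(V_\xi)$. Extend $a$ to $K_\xi$ by flasqueness. Then $b_\xi$ and $c+da$ agree on $V_\xi$ and glue to the required $b_{\xi+1}$.

At the end, $z=db_\theta$. ∎

Now suppose $\kappa_{n-k+i}<\aleph_i$ for some $1\le i\le k$. The space $X^-$ is the union of the clopen sets
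$$\{x\in X:x_j=\beta\}\qquad(j\le n,\ \beta\in\kappa_j).$$
Those with $j\le n-k+i$ number at most $\aleph_{i-1}$. Each of the remaining $k-i$ values of $j$ gives a pairwise disjoint family. Thus $X^-$ has type $(i-1,k-i)$, and the Lemma gives $H^k(X^-)=0$. This completes the proof of the Main Theorem. ∎

## 5. Consequences for Theorem A

**Valid cases.** For $k=1$, the hypotheses of Theorem A force $\kappa_n\ge\aleph_1$, so §3 proves it. For general $k$, §3 applies in particular whenever $\kappa_{n-k}<\dots<\kappa_n$, and whenever $\kappa_{n-k+1}\ge\aleph_k$.

**Counterexamples.** For any $2\le k<n$, take $n-k+1$ copies of $\aleph_0$ followed by $k$ copies of $\aleph_1$. The hypotheses of Theorem A hold, since $\aleph_0<\operatorname{cf}\aleph_1$ and $2^{\aleph_0}\ge\aleph_1$. But $X^-$ has type $(1,0)$, so $H^k(X^-)=0$.

**The error.** A proposition in [S, §3] claims that certain components of a coboundary are constant on a cofinal set of tuples $\vec y$. Its proof chooses a bound $\beta(\vec x,j)$ beyond which a function is independent of $y_j$. For $k\ge2$ this bound also depends on the other coordinates of $\vec y$, and that dependence is overlooked.

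One can check the failure directly, independently of §4. For $(n,k)=(3,2)$, the cocycle claimed to be nontrivial in [S] is
$$f_{023}=f_{123}=v,\qquad f_{012}=f_{013}=0,\qquad v(x)=\sigma(x_2)(x_0,x_1),$$
where each $\sigma(\beta)$ is continuous on $X(\kappa_0,\kappa_1)^-$. The same formula defines $v$ continuously on $D_{\{0,2\}}$ and $D_{\{1,2\}}$. Taking $g_{02}=g_{12}=v$ and all other components zero gives $dg=f$.

**The numbered questions of [S].** The Main Theorem is a ZFC criterion for vanishing that involves no cardinal exponentiation. In particular, for $n\ge1$, we have $H^1(X^-)\ne0$ exactly when $\kappa_n$ is uncountable. So $H^1\neq0$ in all three cases left open there: $(\aleph_1,\aleph_2,\aleph_2)$, $(\aleph_2,\aleph_2,\aleph_2)$ and $(\aleph_1,\aleph_2,\aleph_3)$.

## 6. Theorems B and C

These theorems are no longer needed to decide vanishing, but both hold as stated. The proofs below are condensed forms of Schachner's constructions.

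A partition $Y_0,\dots,Y_n$ of $X^-$ is *$k$-sheer* if, whenever $|A|\ge k+1$:

- $Y_i\cap D_A$ is clopen in $D_A$ for each $i\notin A$;
- $\bigcup_{i\in A}Y_i$ is a neighbourhood of every $x$ with $\{j:x_j\ne\infty\}=A$.

**Theorem B.** *If $X^-$ has a $k$-sheer partition, then $H^{k+1}(X^-)=0$, and the restriction $H^k(X^-)\to H^k(X(\vec\lambda)^-)$ is surjective for every $\vec\lambda\le\vec\kappa$.*

*Proof.* Define $s:C^{k+1}\to C^k$ by setting, for $x\in D_A\cap Y_i$,
$$(sz)_A(x)=\begin{cases}z_{A\cup\{i\}}(x)&\text{if }i\notin A,\\0&\text{if }i\in A.\end{cases}$$
The second condition gives $x_i\ne\infty$, so this is defined. The first makes it continuous. For $|E|=k+2$ and $x\in D_E\cap Y_i$, the value $(dsz)_E(x)$ is $z_E(x)$ if $i\in E$, and $z_E(x)+(dz)_{E\cup\{i\}}(x)$ otherwise. So $dsz=z$ for every cocycle $z$, and $H^{k+1}(X^-)=0$.

Next, $D_A$ retracts onto $D_A\cap X(\vec\lambda)$: replace each coordinate $x_j\in\kappa_j\setminus\lambda_j$ by $0$ if $j\in A$, and by $\infty$ otherwise. Hence any $k$-cocycle $f$ on $X(\vec\lambda)^-$ extends to a cochain $h\in C^k$. By the first part, $h+sdh$ is a cocycle. It restricts to $f$, because $dh$ vanishes on $X(\vec\lambda)^-$ and $s$ acts pointwise. ∎

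For $B\subseteq\{0,\dots,n\}$ of size $k+1$, write $X=Z\times X_B$, where $X_B$ is the product of the factors indexed by $B$. Let $Z^-=Z\setminus\{\vec\infty\}$. Give cochain groups the product of the compact-open topologies.

**Theorem C.** *Suppose $\psi:Z^-\to C^{k-1}(X_B^-)$ is continuous, $d\psi$ extends to a continuous map $\varphi:Z\to C^k(X_B^-)$, and $\varphi(\vec\infty)$ is not a coboundary. Then $H^k(X^-)\ne0$.*

*Proof.* Cover $X^-$ by the $k+2$ open sets $D_{\{j\}}$ $(j\in B)$ and $D_*=Z^-\times X_B$. Define a $k$-cochain for this cover by
$$c_B(z,y)=\varphi(z)(y),\qquad c_{\{*\}\cup(B\setminus\{j\})}(z,y)=\psi(z)_{B\setminus\{j\}}(y).$$
These functions are continuous, since evaluation is continuous for locally compact Hausdorff domains. The only cocycle equation is $\varphi=d\psi$ on $Z^-$, so $c$ defines a class in $H^k(X^-)$. The subspace $\{\vec\infty\}\times X_B^-$ misses $D_*$, so by Fact 2 the class restricts there to $[\varphi(\vec\infty)]\ne0$. ∎
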